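\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\no}{\mathrm{no}}
\DeclareMathOperator{\Cov}{Cov}

\title{Mediated probabilities of causation without cross-world ignorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mediated probabilities of causation measure how likely it is that an exposure produced an observed outcome through a mediator, or by another route. Rubinstein, Cuellar and Malinsky identified them for a binary mediator under monotonicity and cross-world ignorability. We determine what can be learned without the second assumption, and without either one. For a binary mediator under monotonicity, we give the joint identified set in closed form for every bound on the cross-world dependence. A bound of zero recovers the original theorem, and we characterize when point identification survives a positive bound. For an ordered mediator with any finite number of levels, we give explicit sharp bounds on all three probabilities. Without monotonicity, we give the joint identified set for an arbitrary mediator, which may be discrete, continuous or vector valued. We also show that a previously proposed upper bound on the probability of indirect causation fails without cross-world ignorability.
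\end{abstract}

\textbf{Keywords:} Mediation analysis, probability of causation, partial identification, sensitivity analysis, causal inference

\section{Introduction}

The probability of causation is the chance that an exposed individual who suffered an outcome would have been spared without the exposure \cite{tian}. Often the route matters too. Suppose that a patient takes a drug, develops liver injury, and dies. A court may need to know whether the drug caused the death by way of the injury, and not only whether it caused the death.

Rubinstein, Cuellar and Malinsky \cite{rcm} formalized this question through the probabilities of indirect and direct causation and their sum, the total mediated probability of causation. Their main theorem identifies all three when the mediator is binary, all relevant effects are monotone, and the potential outcomes are independent of both potential mediators. The last condition, cross-world ignorability, cannot be secured even by randomizing both exposure and mediator \cite{rr,andrews}. They leave open how to relax these assumptions, how to bound the estimands using sensitivity parameters, and how to treat richer mediators.

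We address these questions under single-world ignorability, which sequential randomization does secure. Our first contribution, Theorem \ref{thm:binary}, is the exact joint identified set for a binary mediator under the monotonicity conditions of \cite{rcm}, as a function of a sensitivity parameter $\rho$. It runs from their identification theorem at $\rho=0$ to the absence of any cross-world independence restriction at $\rho=\infty$. Second, Theorem \ref{thm:ordered} gives sharp bounds for an ordered mediator with any finite number of levels. Third, Theorem \ref{thm:general} removes monotonicity as well and allows an arbitrary mediator. In the first and third settings, the three separate sharp intervals determine the joint identified set. We show by example that this can fail in the second.

The closest related work is by Zhou and Sun \cite{zhou}, who derive sharp bounds on total and mediated attribution given a complete factual record, with or without shape restrictions. They assume independent structural errors, and hence cross-world ignorability. Cross-world independence also underlies the mediator-based bounds on the total probability of causation in \cite{murtas,dhm,demuru} and the identification results of \cite{kawakami}. For \emph{average} natural effects, bounds without it are due to Robins and Richardson \cite{rr} for a binary mediator and to Miles et al.\ \cite{miles} for a polytomous one. See also \cite{zaidi} on detecting individual direct effects, and \cite{levis} on transport bounds with post-treatment confounders. Our estimands condition on the observed mediator and outcome, and involve three nested counterfactuals jointly, so they are not covered by those results. We borrow the linear programming view of bounds from \cite{balke}, and the use of covariances to express cross-world bias from the literature on natural effects \cite{yu}.

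Section \ref{sec:background} reviews the estimands and the known identification result. Section \ref{sec:main} presents our results and a numerical example, and Section \ref{sec:conclusion} discusses limitations. Appendix \ref{app:additional} contains two further results, and Appendix \ref{app:proofs} proves the theorems.

\section{Background}\label{sec:background}

We observe covariates $X$, a binary exposure $A$, a mediator $M$ with values in a Borel set $\cM\subseteq\mathbb R^d$, and a binary outcome $Y$. Every assumption and probability below is conditional on a fixed value $X=x$, which we suppress. Let $p_a$ be the law of $M$ given $A=a$, and let $\mu_a(m)=P(Y=1\mid A=a,M=m)$.

Let $M(a)$ and $Y(a,m)$ be the potential mediators and outcomes, with $Y(a,m)$ jointly measurable in $m$ and the individual, and put $Y(a)=Y(a,M(a))$. For a Borel set $B\subseteq\cM$ that records what is known about the mediator, define the conditioning event $E=\{M(1)\in B,\ Y(1)=1\}$. The probabilities of indirect and direct causation, and the total mediated probability of causation, are
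\begin{align*}
\psi&=P\{Y(1,M(0))=0,\ Y(0)=0\mid E\},\\
\zeta&=P\{Y(1,M(0))=1,\ Y(0)=0\mid E\},\\
\delta&=P\{Y(0)=0\mid E\}=\psi+\zeta.
\end{align*}
The main estimands of \cite{rcm} have $\cM=\{0,1\}$ and $B=\{1\}$. With $B=\cM$, $\delta$ is the ordinary probability of causation. We assume the following throughout.

\begin{assumption}[Consistency]\label{a:cons}
$M=M(A)$ and $Y=Y(A,M)$.
\end{assumption}

\begin{assumption}[Exposure ignorability]\label{a:ign}
$A$ is independent of the collection of all potential mediators and outcomes.
\end{assumption}

\begin{assumption}[Single-world ignorability]\label{a:sw}
$Y(a,m)\perp M(a)$ for each $a$ and $m$.
\end{assumption}

\begin{assumption}[Positivity]\label{a:pos}
$0<P(A=1)<1$, the laws $p_0$ and $p_1$ have the same atoms, and $e:=P(M\in B,Y=1\mid A=1)>0$. If $\cM$ is finite, every level is an atom.
\end{assumption}

These assumptions give $P(E)=e$, and the estimands do not change if we condition on $\{A=1,M\in B,Y=1\}$ instead of $E$. The next assumption is used only where stated. For a binary mediator it is exactly the monotonicity condition of \cite{rcm}.

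\begin{assumption}[Monotonicity]\label{a:mono}
$\cM=\{0,\dots,K\}$, $M(0)\le M(1)$, $Y(0,m)\le Y(1,m)$ for every $m$, and $Y(1,m)$ is nondecreasing in $m$.
\end{assumption}

For a binary mediator write $\mu_{am}=\mu_a(m)$ and $\gamma_a=P(M=1\mid A=a)$.

\begin{proposition}[{\cite[Theorem 1]{rcm}}]\label{prop:rcm}
Let $\cM=\{0,1\}$ and $B=\{1\}$. Suppose that Assumptions \ref{a:cons}--\ref{a:mono} hold and that the vector of the four $Y(a,m)$ is independent of $(M(0),M(1))$. Then $\psi$, $\delta$ and $\zeta$ equal
\[
\psi^*=\Big(1-\frac{\mu_{10}}{\mu_{11}}\Big)\Big(1-\frac{\gamma_0}{\gamma_1}\Big),\quad
\delta^*=1-\frac{(\gamma_1-\gamma_0)\mu_{00}+\gamma_0\mu_{01}}{\gamma_1\mu_{11}},\quad
\zeta^*=\delta^*-\psi^*.
\]
\end{proposition}

\section{Identification without cross-world ignorability}\label{sec:main}

We call a law of the potential variables \emph{compatible} if it satisfies the assumptions in force and reproduces the observed distribution. The \emph{identified set} of a parameter consists of its values under all compatible laws. An interval is \emph{sharp} if it equals the identified set. In each theorem we suppose that a compatible law exists.

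\subsection{A binary mediator}

We measure the failure of cross-world ignorability by the covariance between a potential outcome and the potential mediator under the opposite exposure.

\begin{assumption}[Bounded cross-world dependence]\label{a:rho}
For a given $\rho\in[0,\infty]$, $|\Cov\{Y(a,m),M(1-a)\}|\le\rho$ for all $a,m\in\{0,1\}$.
\end{assumption}

The assumption is vacuous when $\rho\ge1/4$. Put
\[
c=\gamma_1-\gamma_0,\qquad \Lambda=\mu_{11}-\mu_{10},\qquad \Gamma_m=\mu_{1m}-\mu_{0m}.
\]
Under Assumption \ref{a:mono} these are nonnegative. Define
\begin{align*}
r_1&=\min\{\rho,\ c(1-\mu_{11}),\ \gamma_0\Gamma_1\},\\
r_2&=\min\{\rho,\ \gamma_0(1-\mu_{11}),\ c\Gamma_1+\min(c\mu_{01},(1-\gamma_1)\Gamma_1)\},\\
r_3&=\min\{\rho,\ \gamma_0\Gamma_0\},
\end{align*}
and
\begin{align*}
l_\psi&=\min\{c\Lambda,\ r_2+r_3\}, & u_\psi&=\min\{\gamma_0\Lambda,\ r_1+\rho\},\\
l_\delta&=\min\{\rho,\ (1-\gamma_1)\mu_{00},\ c\Gamma_0+r_3\}, & u_\delta&=\min\{\rho,\ c\mu_{00},\ (1-\gamma_1)\Gamma_0\},\\
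l_\zeta&=c\Gamma_0+r_1.
\end{align*}

\begin{theorem}[Binary mediator]\label{thm:binary}
Let $\cM=\{0,1\}$ and $B=\{1\}$. Under Assumptions \ref{a:cons}--\ref{a:rho}, the identified set of $(\psi,\zeta,\delta)$ consists exactly of the triples with $\delta=\psi+\zeta$ and
\begin{equation}\label{eq:pentagon}
-l_\psi\le e(\psi-\psi^*)\le u_\psi,\quad
-l_\delta\le e(\delta-\delta^*)\le u_\delta,\quad
-l_\zeta\le e(\zeta-\zeta^*).
\end{equation}
In particular, the following intervals are sharp:
\begin{align*}
e(\psi-\psi^*)&\in[-l_\psi,\ \min\{u_\psi,u_\delta+l_\zeta\}],\\
e(\delta-\delta^*)&\in[-\min\{l_\delta,l_\psi+l_\zeta\},\ u_\delta],\\
e(\zeta-\zeta^*)&\in[-\min\{l_\zeta,l_\delta+u_\psi\},\ u_\delta+l_\psi].
\end{align*}
\end{theorem}

At $\rho=0$ we have $l_\psi=u_\psi=l_\delta=u_\delta=0$. Theorem \ref{thm:binary} therefore contains Proposition \ref{prop:rcm}, with joint independence weakened to the pairwise conditions $Y(a,m)\perp M(a')$. For positive $\rho$, point identification survives only in special cases.

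\begin{corollary}\label{cor:point}
In Theorem \ref{thm:binary}, let $\rho>0$ and $0<\mu_{am}<1$ for all $a,m$. Then $\psi$ is point identified if and only if $\psi^*=0$ or $\zeta^*=0$. The parameter $\delta$ is point identified if and only if $\gamma_0=\gamma_1$ or $\mu_{00}=\mu_{10}$. The parameter $\zeta$ is point identified if and only if both $\psi$ and $\delta$ are.
\end{corollary}

\begin{remark}\label{rmk:bound}
Each factor of $\psi^*$ bounds $\psi$ from above under Proposition \ref{prop:rcm}. The factor $1-\gamma_0/\gamma_1$ is proposed in \cite{rcm} as a bound that requires assumptions on the mediator only. Those assumptions identify the factor, but do not make it a bound on $\psi$. Section \ref{ssec:numerical} gives a counterexample satisfying Assumptions \ref{a:cons}--\ref{a:mono}. It is the other factor that remains valid: since $u_\psi\le\gamma_0\Lambda$ and $e\psi^*=c\Lambda$, we have $\psi\le1-\mu_{10}/\mu_{11}$ for every $\rho$.
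\end{remark}

\subsection{An ordered mediator}

Now let $\cM=\{0,\dots,K\}$, and impose no bound on cross-world dependence. We begin with the case in which both outcome responses are monotone.

\begin{assumption}[Monotonicity without exposure]\label{a:mono0}
$Y(0,m)$ is nondecreasing in $m$.
\end{assumption}

Each response is then described by a threshold $T(a)=\min\{m:Y(a,m)=1\}$, with $\min\emptyset=K+1$. Its law is $\nu_a(t)=\mu_a(t)-\mu_a(t-1)$, where $\mu_a(-1)=0$ and $\mu_a(K+1)=1$. The pair $W(a)=(M(a),T(a))$ lies in the grid $\{0,\dots,K\}\times\{0,\dots,K+1\}$. On this grid, define the product laws $Q_a=p_a\otimes\nu_a$ and the partial order
\[
(i,u)\preceq(j,t)\quad\Longleftrightarrow\quad i\le j\ \text{ and }\ u\ge t.
\]
An individual in $E$ with $W(0)=(i,u)$ and $T(1)=t$ has exactly one of three labels:
\[
\ind\ \text{ if } i<t,\qquad \dir\ \text{ if } t\le i<u,\qquad \no\ \text{ if } u\le i.
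\]
Given $E$, their probabilities are $\psi$, $\zeta$ and $1-\delta$.

A \emph{staircase} is a nondecreasing map $h:\{0,\dots,K+1\}\to\{-1,\dots,K\}$. The sets $D_h=\{(m,t):m\le h(t)\}$ are exactly the lower sets of $\preceq$. Put
\[
f(h)=Q_0(D_h)-Q_1(D_h).
\]
This is the probability that exposure moves an individual out of $D_h$.

Suppose the observed mediator level is $s$, so that $B=\{s\}$. For a set of labels $L$ and $t\le s$, let $R^L_t$ be the set of points $(i,u)\preceq(s,t)$ that receive a label in $L$. For $0\le k\le l\le s$, define
\[
C_L(h;k,l)=
\begin{cases}
p_1(s)\sum_{t=k}^l\nu_1(t)\one\{h(t)<t-1\}, & L=\{\ind\},\\
C_{\{\ind\}}(h;k,l)+Q_0(R^{\{\no\}}_k\setminus D_h), & L=\{\ind,\no\},\\
Q_0(R^L_k\setminus D_h), & \text{otherwise},
\end{cases}
\]
and
\[
\kappa_L(k,l)=\min\Big\{p_1(s)\sum_{t=k}^l\nu_1(t),\ \min_{h:\,h(l)<s}\big[f(h)+C_L(h;k,l)\big]\Big\}.
\]
Finally, for $L$ with one or two labels, put
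\begin{equation}\label{eq:vL}
v_L=\min_{0=k_0<k_1<\dots<k_n=s+1}\ \sum_{j=1}^n\kappa_L(k_{j-1},k_j-1).
\end{equation}
The minimum is over all partitions of $\{0,\dots,s\}$ into intervals.

\begin{theorem}[Ordered mediator]\label{thm:ordered}
Suppose that Assumptions \ref{a:cons}--\ref{a:mono} and \ref{a:mono0} hold.
\begin{itemize}
\item[(a)] The compatible laws of $(W(0),W(1))$ are exactly the couplings of $Q_0$ and $Q_1$ with $W(0)\preceq W(1)$. For any $B$, the identified set of $(\psi,\zeta)$ is the polygon of label probabilities under these couplings.
\item[(b)] For $B=\{s\}$, the following intervals are sharp:
\begin{align*}
e\psi&\in[e-v_{\{\dir,\no\}},\ v_{\{\ind\}}],\\
e\zeta&\in[e-v_{\{\ind,\no\}},\ v_{\{\dir\}}],\\
e\delta&\in[e-v_{\{\no\}},\ v_{\{\ind,\dir\}}].
\end{align*}
\item[(c)] Without Assumption \ref{a:mono0}, the interval for $\psi$ remains sharp after $\mu_0(m)$ is replaced by $\max_{k\le m}\mu_0(k)$.
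\end{itemize}
\end{theorem}

The quantity $f(h)+C_L(h;k,l)$ is a sum over $t$ of terms that each depend only on $t$ and $h(t)$. Dynamic programming therefore evaluates each $\kappa_L(k,l)$ in $O(K^2)$ operations, and all six endpoints in $O(K^4)$. Proposition \ref{prop:nothex} in Appendix \ref{app:additional} shows that the polygon in (a) can be strictly smaller than the region allowed by the three intervals in (b).

\subsection{An arbitrary mediator without monotonicity}

We now keep only Assumptions \ref{a:cons}--\ref{a:pos}. Several mediators can be treated as one vector, with no need to order them causally. Let $\cA$ be the set of atoms of $p_0$, and define the measure $b(S)=P(M\in S,Y=0\mid A=0)$. For $m\in\cA$, put
\[
k_0(j,m)=\{1-\mu_1(m)\}\one\{j\ne m\},\qquad k_1(j,m)=\mu_1(m).
\]
For $y=0,1$, let $U_y$ be the smaller of $e$ and
\begin{equation}\label{eq:U}
\inf_{S\subseteq\cA,\ S\text{ finite}}\Big[b(\cM\setminus S)+\int_B\min\Big\{\mu_1(j),\sum_{m\in S}k_y(j,m)\Big\}\,p_1(dj)\Big].
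\end{equation}

\begin{theorem}[Arbitrary mediator]\label{thm:general}
Under Assumptions \ref{a:cons}--\ref{a:pos}, for any $\cM$ and $B$, the identified set of $(\psi,\zeta)$ consists exactly of the pairs with
\begin{gather*}
0\le e\psi\le U_0,\qquad 0\le e\zeta\le U_1,\\
e-P(Y=1\mid A=0)\le e(\psi+\zeta)\le\min\{e,\ P(Y=0\mid A=0)\}.
\end{gather*}
The upper bounds $U_0/e$ and $U_1/e$ are attained.
\end{theorem}

The last line of inequalities is the usual Fr\'echet bound, as in \cite{tian}. The theorem shows that the only further constraints are one upper bound for each pathway. For a finite mediator and $B=\{s\}$, these simplify to
\[
U_y=\min\Big\{e,\ \sum_{m\in\cM}\min\{b(\{m\}),\ p_1(s)k_y(s,m)\}\Big\}.
\]
At the other extreme, if the mediator has no atoms then $U_0=U_1=\min\{e,b(\cM)\}$. Every split of $\delta$ between the pathways is then compatible with the data, so informative conclusions require a further assumption on how $Y(a,m)$ varies with $m$ or on its cross-world dependence.

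\subsection{Numerical intuition}\label{ssec:numerical}

Consider a binary mediator with $\gamma_0=0.4$, $\gamma_1=0.5$, $\mu_{00}=0.02$, $\mu_{01}=\mu_{10}=0.04$ and $\mu_{11}=0.2$, so that $e=0.1$. Table \ref{tab:example} evaluates Theorems \ref{thm:binary} and \ref{thm:general}.

\begin{table}[ht]
\centering
\caption{Sharp intervals in the binary example}\label{tab:example}
\begin{tabular}{llccc}
\toprule
Monotonicity & $\rho$ & Indirect & Direct & Total\\
\midrule
Yes & $0$ & $0.16$ & $0.66$ & $0.82$\\
Yes & $0.002$ & $[0.12,0.20]$ & $[0.62,0.72]$ & $[0.80,0.84]$\\
Yes & $0.01$ & $[0,0.30]$ & $[0.54,0.84]$ & $[0.72,0.84]$\\
Yes & $\infty$ & $[0,0.80]$ & $[0,0.84]$ & $[0.72,0.84]$\\
No & $\infty$ & $[0,1]$ & $[0,1]$ & $[0.72,1]$\\
\bottomrule
\end{tabular}
\end{table}

In every row the exposure more likely than not caused the outcome. The conclusion that it did so directly holds at $\rho=0.01$, but is lost when cross-world dependence is unrestricted. The fourth row also supplies the counterexample for Remark \ref{rmk:bound}: $\psi=0.8$ is attainable although $1-\gamma_0/\gamma_1=0.2$.

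\section{Conclusion}\label{sec:conclusion}

We have characterized the mediated probabilities of causation without cross-world ignorability, both with and without monotonicity. In the binary setting of \cite{rcm}, and for nondegenerate outcome probabilities, that assumption can be dropped at no cost only in the cases listed in Corollary \ref{cor:point}. Elsewhere, Theorem \ref{thm:binary} gives the exact effect of any departure from it.

Our results have limitations. The closed-form sensitivity analysis is for a binary mediator, and the formulas of Theorem \ref{thm:ordered}(b) condition on a single mediator level. For other restrictions on finite mediators, including partial orders, we give only the linear program of Proposition \ref{prop:lp}. We do not treat continuous mediators under monotonicity. Finally, we have not studied estimation. The bounds are not smooth functionals, so the projection estimators of \cite{rcm} would need further conditions to apply.

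\appendix

\section{Additional theoretic results}\label{app:additional}

We use one observation throughout the appendices. Since $A$ can be drawn independently of the potential variables, their law reproduces the data exactly when $(M(a),Y(a))$ has the law of $(M,Y)$ given $A=a$, for $a=0,1$. For finite $\cM$, this condition and Assumption \ref{a:sw} are together equivalent to
\begin{equation}\label{eq:compat}
P\{M(a)=k\}=p_a(k),\qquad P\{M(a)=k,\ Y(a,m)=1\}=p_a(k)\mu_a(m)
\end{equation}
for all $a,k,m$. In every construction, $V$ denotes a uniform variable on $(0,1)$ that is independent of all variables drawn before it.

\begin{proposition}\label{prop:nothex}
In Theorem \ref{thm:ordered} with $K=3$, a triple with $\delta=\psi+\zeta$ can lie in all three sharp intervals without being attainable.
\end{proposition}

\begin{proof}
Take $s=2$, $p_0=(2,3,2,1)/8$, $p_1=(1,2,2,3)/8$, $\mu_0=(0,\frac12,1,1)$ and $\mu_1=(0,\frac34,1,1)$. Measure mass in units of $1/32$, so that $E$ has mass $8$. Write $iu\to jt$ for the event $W(0)=(i,u)$, $W(1)=(j,t)$. The following masses form a monotone coupling of $Q_0$ and $Q_1$:
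\[
\begin{array}{lllll}
01\to01:3, & 01\to31:1, & 11\to11:6, & 21\to31:4, & 31\to31:2,\\
02\to02:1, & 02\to12:2, & 02\to22:1, & 12\to21:6, & 32\to32:2,\\
22\to22:1, & 22\to32:1, & 22\to31:2.
\end{array}
\]
It has $(\psi,\zeta)=(1/8,6/8)$. Remove one unit from each of $01\to31$, $12\to21$ and $22\to22$, and add one to each of $01\to21$, $12\to22$ and $22\to31$. The new coupling has $(\psi,\zeta)=(3/8,5/8)$. Thus $(\psi,\zeta,\delta)=(2/8,6/8,1)$ lies in all three intervals.

In any compatible law, the label $\dir$ requires $W(0)=(1,2)$ and $W(1)=(2,1)$. Individuals labelled $\dir$, together with those labelled $\ind$ who have $T(1)=1$, therefore have mass at most $Q_1(2,1)=6$. Individuals labelled $\dir$, together with those labelled $\ind$ who have $T(1)=2$, all leave the lower set $\{m\le1,\ t\ge2\}$. Their mass is at most $10-3=7$. Adding gives $\psi+2\zeta\le13/8$, which excludes $(2/8,6/8)$.
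\end{proof}

The next result covers other restrictions on a finite mediator without enumerating the $|\cM|^24^{|\cM|}$ response types.

\begin{proposition}\label{prop:lp}
Let $\cM$ be finite. Add to Assumptions \ref{a:cons}--\ref{a:pos} any collection of excluded values of $(M(0),M(1))$, of inequalities $Y(a,m)\le Y(a',m')$, and of weak upper or lower bounds on $\Cov[Y(a,m),\one\{M(1-a)=k\}]$. For any $B$, the identified set of $(\psi,\zeta)$ is a linear image of an explicit polytope in $O(|\cM|^3)$ variables.
\end{proposition}

\begin{proof}
Let $\omega=(i,j,y,y',y'')$ range over the values of the vector $(M(0),M(1),Y(1),Y(1,M(0)),Y(0))$. Let $\pi_\omega$ be the probability of the cell $\omega$, and $\pi_\omega(a,m)$ that of its intersection with $\{Y(a,m)=1\}$. Impose $0\le\pi_\omega(a,m)\le\pi_\omega$ and
\[
\pi_\omega(1,j)=y\pi_\omega,\qquad\pi_\omega(1,i)=y'\pi_\omega,\qquad\pi_\omega(0,i)=y''\pi_\omega.
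\]
Set $\pi_\omega=0$ for excluded $(i,j)$, and require $\pi_\omega(a,m)\le\pi_\omega(a',m')$ for each assumed inequality. Impose also \eqref{eq:compat} and the covariance bounds. These are linear in the variables because the means in each covariance are known. The estimands are linear too, and every compatible law gives a feasible point. Conversely, given a feasible point, draw $\omega$ from $\pi$, set $(M(0),M(1))=(i,j)$, and set $Y(a,m)=\one\{V\pi_\omega<\pi_\omega(a,m)\}$. This law is compatible and has the prescribed cell probabilities.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{A binary mediator}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
By monotonicity, $(M(0),M(1))$ takes the values $(1,1)$, $(0,1)$ and $(0,0)$ with probabilities $\gamma_0$, $c$ and $1-\gamma_1$. Condition \eqref{eq:compat} holds exactly when, for some numbers $d_{am}$, the joint probabilities of each stratum and $\{Y(a,m)=1\}$ are
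\[
\begin{array}{c|ccc}
 & (1,1) & (0,1) & (0,0)\\ \hline
Y(1,m)=1 & \gamma_0\mu_{1m}-d_{1m} & c\mu_{1m}+d_{1m} & (1-\gamma_1)\mu_{1m}\\
Y(0,m)=1 & \gamma_0\mu_{0m} & c\mu_{0m}+d_{0m} & (1-\gamma_1)\mu_{0m}-d_{0m}.
\end{array}
\]
The table shows that $\Cov\{Y(1,m),M(0)\}=-d_{1m}$ and $\Cov\{Y(0,m),M(1)\}=d_{0m}$. Assumption \ref{a:rho} is therefore $|d_{am}|\le\rho$.

By monotonicity, indirect causation on $E$ occurs exactly in the stratum $(0,1)$ when $Y(1,1)=1$ and $Y(1,0)=0$. Also $Y(0)=1$ implies $Y(1,1)=1$. Hence
\[
e\psi=c\Lambda+d_{11}-d_{10},\qquad e\delta=e-\gamma_0\mu_{01}-c\mu_{00}-d_{00}.
\]
Writing $\alpha=e(\psi-\psi^*)$ and $\beta=e(\delta-\delta^*)$, we obtain $\alpha=d_{11}-d_{10}$ and $\beta=-d_{00}$.

Consider a stratum of probability $w$, with table entries $y_{am}$. Monotonicity requires
\[
0\le y_{00}\le y_{10}\le y_{11}\le w,\qquad 0\le y_{01}\le y_{11}.
\]
These inequalities are also sufficient, since we can set $Y(a,m)=\one\{Vw<y_{am}\}$ in that stratum. Omitting those that do not involve any $d_{am}$, which hold automatically, they read as follows.
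\begin{align*}
(1,1):\quad & d_{10}\le\gamma_0\Gamma_0,\quad d_{11}-d_{10}\le\gamma_0\Lambda,\quad -\gamma_0(1-\mu_{11})\le d_{11}\le\gamma_0\Gamma_1;\\
(0,1):\quad & d_{0m}\ge-c\mu_{0m},\quad d_{0m}-d_{1m}\le c\Gamma_m,\\
 & d_{11}-d_{10}\ge-c\Lambda,\quad d_{11}\le c(1-\mu_{11});\\
(0,0):\quad & -(1-\gamma_1)\Gamma_m\le d_{0m}\le(1-\gamma_1)\mu_{0m}.
\end{align*}

The estimands do not involve $d_{01}$, and its only link to the other variables is $d_{01}\le d_{11}+c\Gamma_1$. We may therefore give it its smallest allowed value, $-\min\{\rho,c\mu_{01},(1-\gamma_1)\Gamma_1\}$. Including $|d_{am}|\le\rho$, the remaining system is
\begin{gather*}
-r_2\le d_{11}\le r_1,\qquad -\rho\le d_{10}\le r_3,\qquad d_{10}\ge-\beta-c\Gamma_0,\\
-c\Lambda\le\alpha\le\gamma_0\Lambda,\qquad -\min\{\rho,(1-\gamma_1)\mu_{00}\}\le\beta\le u_\delta.
\end{gather*}
Substitute $d_{11}=\alpha+d_{10}$. The first line has a solution $d_{10}$ if and only if
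\[
\max\{-\rho,\ -r_2-\alpha,\ -\beta-c\Gamma_0\}\le\min\{r_3,\ r_1-\alpha\}.
\]
Two of these six comparisons always hold. The other four are
\[
\alpha\le r_1+\rho,\quad \alpha\ge-r_2-r_3,\quad \beta\ge-c\Gamma_0-r_3,\quad \beta-\alpha\ge-c\Gamma_0-r_1.
\]
Together with the second line of the system, they are exactly \eqref{eq:pentagon}. This set is a rectangle in $(\alpha,\beta)$ cut by one half-plane, and it contains the origin. Projecting it onto $\alpha$, $\beta$ and $\beta-\alpha$ gives the three intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
Note that $e\psi^*=c\Lambda$ and $e\zeta^*=c\Gamma_0+\gamma_0\Gamma_1$. If $c=0$, then $l_\psi=u_\delta=l_\zeta=0$, and \eqref{eq:pentagon} is a single point. Now let $c>0$.

If $\Gamma_0>0$, then $u_\delta>0$. If $\Gamma_0=0$, then $l_\delta=u_\delta=0$. This proves the claim for $\delta$.

If $\Lambda=0$, then $l_\psi=u_\psi=0$. If $\Lambda>0$, then $u_\psi>0$, so point identification of $\psi$ requires $u_\delta+l_\zeta=0$. This is equivalent to $\Gamma_0=\Gamma_1=0$, that is, to $\zeta^*=0$. In that case $r_2=r_3=0$, so $l_\psi=0$ too. This proves the claim for $\psi$.

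If $\zeta$ is point identified, then $u_\delta=0$, so $\Gamma_0=0$. Hence $\delta$ and $\psi=\delta-\zeta$ are point identified. The converse is immediate.
\end{proof}

\subsection{An ordered mediator}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
\emph{Part (a).} We have $Y(a,m)=\one\{T(a)\le m\}$. The remaining monotonicity conditions say that $W(0)\preceq W(1)$, and \eqref{eq:compat} says that $W(a)$ has law $Q_a$. These couplings form a polytope on which the estimands are linear.

\emph{Part (b).} Let $v$ be the maximum over these couplings of the probability that $E$ occurs with a label in $L$. The three labels partition $E$, and the set of couplings is convex, so it suffices to prove $v=v_L$. For $t\le s$ we have
\begin{align*}
R_t^{\{\dir\}}&=\{t\le i\le s,\ i<u\}, & R_t^{\{\ind,\dir\}}&=\{i\le s,\ u\ge t,\ i<u\},\\
R_t^{\{\no\}}&=\{t\le u\le i\le s\}, & R_t^{\{\dir,\no\}}&=\{t\le i\le s,\ u\ge t\}.
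\end{align*}
These four sets shrink as $t$ grows, and we call them the nested cases. The set $R_t^{\{\ind\}}=\{i<t\le u\}$ is instead a lower set. For a lower set $D=D_h$, we also write $f(D)=f(h)$. Under any monotone coupling,
\[
f(D)=P\{W(0)\in D,\ W(1)\notin D\}\ge0.
\]

\emph{The inequality $v\le v_L$.} Fix an interval $[k,l]$ and a staircase with $h(l)<s$. Consider the individuals in $E$ with $T(1)\in[k,l]$ and a label in $L$. Their probability is at most $p_1(s)\sum_{t=k}^l\nu_1(t)$. All of them have $W(1)\notin D_h$, so those with $W(0)\in D_h$ have probability at most $f(h)$.

Those with $W(0)\notin D_h$ have probability at most $C_L(h;k,l)$. In the nested cases, this holds because $W(0)\in R_k^L$. For the label $\ind$, it holds because $R_t^{\{\ind\}}\subseteq D_h$ whenever $h(t)\ge t-1$. For $\{\ind,\no\}$, add the two bounds. The interval thus contributes at most $\kappa_L(k,l)$, and summing over a partition gives $v\le v_L$.

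\emph{The inequality $v\ge v_L$.} For grid points $w\preceq w'$, let $\theta(w,w')=1$ if $w'=(s,t)$ with $t\le s$ and $w\in R_t^L$. Let $\theta(w,w')=0$ otherwise. By linear programming duality,
\[
v=\min\Big\{\sum_w\phi(w)Q_0(w)-\sum_w\chi(w)Q_1(w)\Big\},
\]
subject to $\phi(w)-\chi(w')\ge\theta(w,w')$ for all $w\preceq w'$. The incidence matrix of a bipartite graph is totally unimodular, so there is an integer minimizer \cite{schrijver}. Adding a constant to both functions, we may assume $\phi\ge0$. We may also take $\chi(w')=\min_{w\preceq w'}\{\phi(w)-\theta(w,w')\}$.

Define $g(w')=\min_{w\preceq w'}\phi(w)$. This function is integer valued and nonincreasing for $\preceq$, and $0\le g\le\phi$. We have $\chi=g$, except that $\chi(s,t)$ may equal $g(s,t)-1$ for $t\le s$. Let $G=\{t\le s:\chi(s,t)=g(s,t)\}$. Then
\begin{equation}\label{eq:raise}
\phi\ge g(s,t)+1\ \text{ on }R_t^L,\qquad t\in G.
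\end{equation}
For each integer $n\ge0$, let $D^n$ be the lower set $\{g>n\}$. Since $g=\sum_n\one_{D^n}$,
\[
v=\sum_w\{\phi(w)-g(w)\}Q_0(w)+\sum_{n\ge0}f(D^n)+p_1(s)\,\nu_1(\{0,\dots,s\}\setminus G).
\]

The map $t\mapsto g(s,t)$ is nondecreasing. The nonempty sets among $J_n=\{t\le s:g(s,t)=n\}$ therefore partition $\{0,\dots,s\}$ into intervals, and $(s,t)\notin D^n$ for $t\in J_n$. Put $G_n=G\cap J_n$ and $R^n=\bigcup_{t\in G_n}R_t^L$.

A point $w\in R^n\setminus D^n$ lies below some $(s,t)$ with $t\in G_n$. Thus $g(w)=n$, and $\phi(w)\ge n+1$ by \eqref{eq:raise}. The sets $R^n\setminus D^n$ are consequently disjoint, and $\phi-g\ge1$ on each of them. It follows that
\begin{equation}\label{eq:levels}
v\ge\sum_{n:\,J_n\ne\emptyset}\big[p_1(s)\nu_1(J_n\setminus G_n)+f(D^n)+Q_0(R^n\setminus D^n)\big].
\end{equation}

It remains to bound each bracket below by the sum of $\kappa_L$ over some partition of $J_n$. If $G_n$ is empty, the first term alone is at least $\kappa_L$ of $J_n$. Otherwise, put $k=\min G_n$ and $l=\max J_n$. If $J_n$ has a part below $k$, that part's contribution to the first term is at least its own $\kappa_L$. We show that the rest of the bracket is at least $\kappa_L(k,l)$.

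In the nested cases, $R^n=R_k^L$. The staircase of $D^n$ has $h(l)<s$, and the last two terms of the bracket equal $f(h)+C_L(h;k,l)$, as required.

If $L$ is $\{\ind\}$ or $\{\ind,\no\}$, let $I=\bigcup_{t\in G_n}R_t^{\{\ind\}}$. This lower set contains no point with first coordinate $s$. The staircase $h$ of $D^n\cup I$ thus has $h(l)<s$, and $h(t)\ge t-1$ for $t\in G_n$. Hence
\[
f(h)\le f(D^n)+Q_0(I\setminus D^n),\qquad C_{\{\ind\}}(h;k,l)\le p_1(s)\nu_1([k,l]\setminus G_n).
\]
This settles $L=\{\ind\}$, where $R^n=I$. For $L=\{\ind,\no\}$, the set $R^n$ is the disjoint union of $I$ and $R_k^{\{\no\}}$, and we add the inequality $Q_0(R_k^{\{\no\}}\setminus D_h)\le Q_0(R_k^{\{\no\}}\setminus D^n)$. In all cases, \eqref{eq:levels} gives $v\ge v_L$.

\emph{Part (c).} Put $\bar\mu_0(m)=\max_{k\le m}\mu_0(k)$. Under Assumption \ref{a:mono}, $Y(1,M(0))=0$ implies $Y(0)=0$, so $\psi$ depends only on the law of $(M(0),M(1),T(1))$. For any compatible law, \eqref{eq:compat} and $Y(0,m)\le Y(1,m)$ give
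\[
P\{T(1)\le m\mid M(0)=i\}\ge\mu_0(m)\quad\text{for all }i,m.
\]
The left side is nondecreasing in $m$, so it is at least $\bar\mu_0(m)$. A quantile coupling given $M(0)$ then produces $T(0)\ge T(1)$ that is independent of $M(0)$ and has distribution function $\bar\mu_0$. This is a coupling as in (a), for $\bar\mu_0$, with the same $\psi$.

Conversely, given such a coupling, set $Y(1,m)=\one\{T(1)\le m\}$ and
\[
Y(0,m)=\one\{T(0)\le m\}\,\one\{V\bar\mu_0(m)<\mu_0(m)\}.
\]
Then Assumption \ref{a:mono} and \eqref{eq:compat} hold, and $\psi$ is unchanged.
\end{proof}

\subsection{An arbitrary mediator}

We use two results of Edmonds \cite{edmonds}; see also \cite[Chapter 44]{schrijver}. Let $\sigma$ be a nondecreasing submodular function on the subsets of a finite set $C$, with $\sigma(\emptyset)=0$. Let
\[
\mathcal P=\Big\{q\in[0,\infty)^C:\ \sum_{m\in S}q_m\le\sigma(S)\text{ for all }S\subseteq C\Big\}.
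\]
First, $\mathcal P$ is the convex hull of its greedy vectors. A greedy vector is obtained by listing distinct elements $m_1,\dots,m_n$ of $C$, setting $q_{m_i}=\sigma(\{m_1,\dots,m_i\})-\sigma(\{m_1,\dots,m_{i-1}\})$, and setting all other coordinates to zero. Second, for any $b\in[0,\infty)^C$,
\begin{equation}\label{eq:edmonds}
\max\Big\{\sum_{m\in C}q_m:\ q\in\mathcal P,\ q\le b\Big\}=\min_{S\subseteq C}\Big\{\sigma(S)+\sum_{m\in C\setminus S}b_m\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Necessity.} Let $H_y=E\cap\{Y(0)=0,\ Y(1,M(0))=y\}$, so that $P(H_0)=e\psi$ and $P(H_1)=e\zeta$. For an atom $m$, the event $H_y\cap\{M(0)=m\}$ implies $Y(1,m)=y$. For $y=0$ it also implies $M(1)\ne m$, because $Y(1)=1$ on $E$. By Assumption \ref{a:sw}, for $p_1$-almost every $j$,
\[
P\{H_y,\ M(0)=m\mid M(1)=j\}\le k_y(j,m).
\]
Moreover $P\{E\mid M(1)=j\}=\one_B(j)\mu_1(j)$. Thus $P\{H_y,M(0)\in S\}$ is at most the integral in \eqref{eq:U}, while $P\{H_y,M(0)\notin S\}\le b(\cM\setminus S)$. Hence $P(H_y)\le U_y$. The bounds on $e(\psi+\zeta)=P\{E,Y(0)=0\}$ are the Fr\'echet inequalities.

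\emph{Sufficiency.} Let $\cC=\cA\cup\{\star\}$, where $\star$ represents all non-atoms. Put $b_m=b(\{m\})$ for $m\in\cA$, and put $b_\star=b(\cM\setminus\cA)$ and $k_y(j,\star)=1$. An \emph{allocation} is a family of measurable functions $z_{ym}\ge0$ on $B$, for $y\in\{0,1\}$ and $m\in\cC$, such that
\begin{equation}\label{eq:alloc}
z_{ym}(j)\le k_y(j,m),\qquad\sum_{y,m}z_{ym}(j)\le\mu_1(j),\qquad\sum_y\int_Bz_{ym}\,dp_1\le b_m.
\end{equation}
Its \emph{value} is $(\alpha_0,\alpha_1)$, where $\alpha_y=\sum_m\int_Bz_{ym}\,dp_1$. The set of values is convex, and it is closed under decreasing either coordinate towards zero.

\emph{Step 1: for each $y$, some allocation has $\alpha_y\ge U_y$.} Fix a finite set $C\subseteq\cC$, and for $S\subseteq C$ define
\[
\sigma(S)=\int_B\min\Big\{\mu_1(j),\sum_{m\in S}k_y(j,m)\Big\}\,p_1(dj).
\]
The integrand is a nondecreasing concave function of a nonnegative additive set function, so $\sigma$ is nondecreasing and submodular. Each greedy vector is the integral of the corresponding increments of the integrand. Those increments satisfy the first two conditions in \eqref{eq:alloc}. By convexity, every point of $\mathcal P$ is the integral of functions satisfying these two conditions.

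Set all other functions to zero. Then \eqref{eq:edmonds} gives an allocation with
\[
\alpha_y=\min_{S\subseteq C}\Big\{\sigma(S)+\sum_{m\in C\setminus S}b_m\Big\}\ge U_y-\sum_{m\in\cC\setminus C}b_m.
\]
The inequality uses \eqref{eq:U} when $\star\notin S$, and $\sigma(S)=e$ when $\star\in S$.

Now let $C$ increase to $\cC$. Up to null sets, the allocations form a closed subset of a product of weakly compact subsets of $L^2(p_1)$, and hence a compact set. The map $\alpha_y$ is continuous on this set, since its $m$th term is continuous and bounded by the summable sequence $b_m$. Its supremum is therefore attained and is at least $U_y$.

\emph{Step 2: every allocation can be increased to one with $\alpha_0+\alpha_1=\bar\alpha$, where $\bar\alpha=\min\{e,b(\cM)\}$.} Let $\xi(j)$ and $\eta_m$ be the slacks in the second and third conditions of \eqref{eq:alloc}. Their totals are
\[
\bar\xi=\int_B\xi\,dp_1=e-\alpha_0-\alpha_1,\qquad \bar\eta=\sum_m\eta_m=b(\cM)-\alpha_0-\alpha_1.
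\]
If either is zero, there is nothing to prove. Otherwise, increase $z_{0m}(j)+z_{1m}(j)$ by $\xi(j)\eta_m/\max\{\bar\xi,\bar\eta\}$. This preserves the last two conditions and adds $\min\{\bar\xi,\bar\eta\}$ to the total. For all $j$ and $m$ we have $k_0(j,m)+k_1(j,m)\ge\mu_1(j)$. We can therefore preserve the first condition by placing as much of the increase as possible in $z_{0m}$ and the rest in $z_{1m}$.

By Steps 1 and 2, the line $\alpha_0+\alpha_1=\bar\alpha$ contains a value with $\alpha_0\ge U_0$ and a value with $\alpha_1\ge U_1$. Every nonnegative pair with $\alpha_0\le U_0$, $\alpha_1\le U_1$ and $\alpha_0+\alpha_1\le\bar\alpha$ is dominated by a point on the segment between these two values. Every such pair is therefore a value.

\emph{Step 3: an allocation with $\alpha_0+\alpha_1\ge e-P(Y=1\mid A=0)$ gives a compatible law with $(e\psi,e\zeta)=(\alpha_0,\alpha_1)$.} Draw $(M(1),Y(1))$ from the observed law given $A=1$. An individual in $E$ with $M(1)=j$ receives the tag $(y,m)$ with probability $z_{ym}(j)/\mu_1(j)$, and otherwise receives no tag. Assign $(M(0),Y(0))$ as follows.
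\begin{itemize}
\item For the tag $(y,m)$ with $m\in\cA$, set $(M(0),Y(0))=(m,0)$.
\item For the tag $(y,\star)$, set $Y(0)=0$ and draw $M(0)$ independently from the normalized restriction of $b$ to $\cM\setminus\cA$. This law has no atoms, so $M(0)\ne M(1)$ almost surely.
\item For an untagged individual in $E$, set $Y(0)=1$ and draw $M(0)$ from the law of $M$ given $A=0$ and $Y=1$.
\end{itemize}
The untagged part of $E$ has probability $e-\alpha_0-\alpha_1\le P(Y=1\mid A=0)$. With the third condition in \eqref{eq:alloc}, this shows that the measure of $(M(0),Y(0))$ assigned on $E$ is dominated by the observed law given $A=0$. The remainder has mass $1-e$, and we assign it outside $E$. Both arms now have the correct law.

We next define the responses at all mediator values. Set $Y(a,m)=Y(a)$ when $m=M(a)$. For $m\ne M(0)$, set $Y(0,m)=\one\{V<\mu_0(m)\}$. For $m\ne M(1)$, set $Y(1,m)=y$ if the individual has a tag with first entry $y$ and $M(0)=m$. In every other case, set $Y(1,m)=\one\{V<\lambda_m(M(1))\}$, where
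\[
\lambda_m(j)=
\begin{cases}
\dfrac{\mu_1(m)-z_{1m}(j)}{1-z_{0m}(j)-z_{1m}(j)}, & m\in\cA,\ j\in B,\\[2ex]
\mu_1(m), & \text{otherwise},
\end{cases}
\]
with $0/0=0$. The first condition in \eqref{eq:alloc} gives $\lambda_m(j)\in[0,1]$.

For an atom $m$, this construction gives $P\{Y(a,m)=1\mid M(a)\}=\mu_a(m)$ almost surely. For a non-atom $m$, neither potential mediator equals $m$ with positive probability, so $Y(a,m)=\one\{V<\mu_a(m)\}$ almost surely. Assumption \ref{a:sw} holds in both cases.

Finally, a tagged individual with $M(0)\ne M(1)$ has $Y(1,M(0))=y$ by construction. If $M(0)=M(1)=m$, then $y=1$ almost surely because $k_0(m,m)=0$, and this agrees with $Y(1)=1$. Thus $H_y$ is, almost surely, the event that the tag has first entry $y$, and $P(H_y)=\alpha_y$.

Steps 1--3 realize every pair in the stated set. Since $\bar\alpha\ge e-P(Y=1\mid A=0)$, Step 3 also applies to the two values found after Step 2. Together with necessity, this shows that $U_0/e$ and $U_1/e$ are attained.
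\end{proof}

\end{document}
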